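\documentclass[11pt]{amsart}
\usepackage[margin=1.00in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{set}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand\sO{{\mathcal O}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sI{{\mathcal I}}
\newcommand\sP{{\mathcal P}}
\newcommand\sS{{\mathcal S}}
\newcommand\rz{{\mathbf Z}}
\newcommand\rat{{\mathbf Q}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\ad{{\mathbf A}_f}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
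\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Og}{O}
\DeclareMathOperator{\SO}{SO}

\title[Derived equivalences of canonical covers and abelian surfaces]
{Derived equivalences of canonical covers and of non-simple abelian surfaces in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We list all the Fourier--Mukai partners of a non-simple abelian surface over an algebraically closed field of any characteristic, and we give a sharp bound for their number. In particular, an isogeny of degree $n$ to a product of elliptic curves rules out all partners other than the surface and its dual exactly when $n\le 4$. We also prove that the Fourier--Mukai set of the canonical cover of a hyperelliptic or quasi-hyperelliptic surface is trivial in every characteristic. The main tool is a counting formula that holds for all abelian surfaces. These results extend theorems of Sosna and of Honigs--Lombardi--Tirabassi.
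\end{abstract}

\maketitle

\section{Introduction}

Let $\FM(X)$ be the set of isomorphism classes of smooth projective varieties that are derived equivalent to $X$. Sosna \cite{So} showed that $\FM(A)=\{A,\widehat A\}$ when $A$ is the canonical cover of a complex hyperelliptic surface. Honigs, Lombardi and Tirabassi \cite[Theorem 1.1]{HLT} proved the same in characteristic $p>3$, by lifting to characteristic zero. Their argument applies to products of elliptic curves, to \'etale double covers of products if $p>2$, and to cyclic \'etale triple covers of products if $p>3$ and one factor has an automorphism of order three.

Since then, Kurama \cite{Ku} has studied the partners of ordinary abelian varieties through canonical lifts. Li and Zou \cite{LZ1} have shown in odd characteristic that two abelian surfaces are derived equivalent exactly when their Kummer surfaces are isomorphic, and that supersingular abelian surfaces have no non-trivial partners (see also \cite{JLL}). Hyperelliptic surfaces themselves have no non-trivial partners, by \cite{BrM} over $\rc$, by \cite{HLiT} for $p\ge5$, and by Tochitani \cite{To} in general.

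Our first result removes the restriction on the characteristic from \cite[Theorem 1.1]{HLT}, and allows quasi-hyperelliptic surfaces.

\begin{theorem}\label{main1}
Let $S$ be a hyperelliptic or quasi-hyperelliptic surface over an algebraically closed field of any characteristic, and let $X$ be its canonical cover. If $Y$ is a smooth projective variety derived equivalent to $X$, then either $Y\simeq X$, or $X$ is an abelian surface and $Y\simeq\widehat X$.
\end{theorem}

In characteristics two and three the cover $X$ may be abelian, hyperelliptic, quasi-hyperelliptic or singular. The hyperelliptic case is contained in \cite{To}. A singular cover has no smooth partner, and we do not study its singular partners.

The abelian case is a small instance of our principal result, which classifies the partners of \emph{every} non-simple abelian surface. Let $E,F\subset A$ be distinct elliptic subgroups and put $n=E\cdot F$. The group scheme $\Gamma=E\cap F$ has order $n$. For $u\in(\rz/n\rz)^\times$ set
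$$A_u:=(E\times F)/\Gamma_u,\qquad \Gamma_u:=\{(ux,-x)\mid x\in\Gamma\},$$
so that $A_1=A$. Let $\theta_u$ be the polarization $E+F$ of $A_u$, and let $K(\theta_u)$ be its kernel. For each positive divisor $d$ of $n$ that is prime to $n/d$, set
$$A_{u,d}:=A_u\big/\big(K(\theta_u)\cap A_u[d]\big).$$
Thus $A_{1,1}=A$ and $A_{1,n}=\widehat A$. Finally, let $\nu(n)$ be the number of primes dividing $n$.

\begin{theorem}\label{main2}
Let $k$ be an algebraically closed field of any characteristic, and let $A$ be an abelian surface over $k$ containing elliptic curves $E$ and $F$ with $E\cdot F=n>0$. Then $\FM(A)$ consists exactly of the surfaces $A_{u,d}$. In particular
$$|\FM(A)|\;\le\; b(n):=2^{\nu(n)}\,\big|(\rz/n\rz)^\times/\{\pm1\}\big|.$$
For every $k$ and every $n$, equality holds for some such $A$ which is a cyclic \'etale cover of degree $n$ of a product of elliptic curves.
\end{theorem}

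There is no hypothesis on the Picard number or on the elliptic curves, and $n$ may be divisible by the characteristic. As a consequence we find the exact range of the statement proved in \cite{So,HLT}.

\begin{cor}\label{main3}
Fix $k$ and $n\ge1$. The equality $\FM(A)=\{A,\widehat A\}$ holds for all abelian surfaces $A$ over $k$ with an isogeny of degree $n$, separable or not, to or from a product of elliptic curves if and only if $n\le4$.
\end{cor}

As far as we know, Theorem \ref{main2} and Corollary \ref{main3} are new even over $\rc$. Related counts for complex elliptic $K3$ surfaces of Picard number two appear in \cite{MS}. Among abelian surfaces, the list of Theorem \ref{main2} remains exhaustive over an arbitrary field (Corollary \ref{anyfield}).

We deduce Theorem \ref{main2} from a formula for all abelian surfaces. Here $\ad$ is the ring of finite adeles of $\rat$.

\begin{theorem}\label{main4}
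Let $A$ be an abelian surface over an algebraically closed field of any characteristic, and let $N=\NS(A)$. There is a natural bijection
$$\SO(N_\rat)\,\backslash\,\Og(N\otimes\ad)\,/\,U_A\;\longrightarrow\;\FM(A).$$
The group $U_A$ is a subgroup of $\Og(N\otimes\widehat\rz)$ containing the discriminant kernel, and is defined in \eqref{UA} by the action of $\End(A)$ on the second cohomology of $A$.
\end{theorem}

This is an analogue in arbitrary characteristic of the complex counting formulas of Hosono--Lian--Oguiso--Yau \cite{HLOY1,HLOY2}.

Our proofs use no lifting. We first show that the partners of an abelian surface are its \emph{partial duals}, obtained by dualizing with respect to a polarization at some primes only. For surfaces with $\End(A)=\rz$ in characteristic zero such quotients appear in Orlov's work \cite{Or}. A partial dual changes the \'etale and crystalline lattices $H^2$ by a reflection. This gives an action of the adelic orthogonal group, and Theorem \ref{main4} follows. The passage between isogenies of square degree and isometries of $H^2$ goes back to Shioda \cite{Sh}, and was developed in positive characteristic by Li and Zou \cite{LZ2}. For a non-simple surface, strong approximation then reduces everything to the hyperbolic plane spanned by $E$ and $F$.

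In the last section we treat the smooth canonical covers that are not abelian. There we lower the rank of a Mukai vector by relative Fourier--Mukai transforms, following the strategy of \cite{BrM} and \cite{To}.

\subsection*{Notation}
Except in Corollary \ref{anyfield}, the field $k$ is algebraically closed of characteristic $p\ge0$. We write $\rd(X)$ for the bounded derived category of coherent sheaves. Equivalences are exact and $k$-linear. For a divisor class $l$ on an abelian surface $A$, we put $\chi(l)=l^2/2$, and we denote by $K(l)$ the kernel of the associated homomorphism $\phi_l:A\to\widehat A$.

\section{Background material}

\subsection{Mukai vectors}\label{mukai}
Let $X$ be a smooth projective surface with $\omega_X\simeq\sO_X$ and $\chi(\sO_X)=0$. The Mukai vector $v(\sF)=(\operatorname{rk}\sF,c_1(\sF),\chi(\sF))$ identifies the numerical Grothendieck group of $X$ with $\rz\oplus\Num(X)\oplus\rz$. The pairing
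$$\langle(r,l,c),(r',l',c')\rangle=l\cdot l'-rc'-cr'$$
satisfies $\langle v(\sF),v(\sG)\rangle=-\chi(\sF,\sG)$, so autoequivalences act by isometries. Twisting by a line bundle of class $h$ acts by
\begin{equation}\label{twist}
(r,l,c)\longmapsto\big(r,\;l+rh,\;c+l\cdot h+r\,h^2/2\big),
\end{equation}
and $h^2$ is even.

Let $\Phi:\rd(Y)\to\rd(X)$ be an equivalence, with $Y$ smooth and projective. Then $Y$ is a surface with trivial canonical bundle \cite[Proposition 4.1]{Huy}. The vector $v(\Phi):=v(\Phi(\sO_y))=(r,l,c)$ does not depend on $y\in Y$. It is isotropic, and its pairing with $v(\Phi(\sO_Y))$ is $-1$. Hence
\begin{equation}\label{prim}
l^2=2rc,\qquad\text{and no prime divides $r$, $c$ and all the numbers $l\cdot h$, $h\in\Num(X)$.}
\end{equation}

\subsection{Moduli spaces}
Keep $X$ as above and fix a polarization. Gieseker-semistable sheaves with vector $v=(r,l,c)$ have a projective moduli scheme $M(v)$ \cite[Theorem 0.2]{La}. Suppose that $\gcd(r,c)=1$. Then they are all stable, and $M(v)$ carries a universal sheaf \cite[\S4.6]{HL}.

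\begin{prop}\label{moduli}
Assume that $\gcd(r,c)=1$ and $\langle v,v\rangle=0$. Let $M$ be an irreducible component of $M(v)$ of dimension at least two. Then $M$ is a smooth projective surface, and the universal sheaf induces an equivalence $\rd(M)\to\rd(X)$.
\end{prop}

\begin{proof}
Let $\sF$ and $\sG$ be stable with vector $v$. Serre duality and Riemann--Roch give $\Ext^*(\sF,\sG)=0$ if $\sF\not\simeq\sG$, and $\dim\Ext^1(\sF,\sF)=2$. Thus $M(v)$ is smooth of dimension two along $M$. The functor is fully faithful by the Bondal--Orlov criterion as proved in \cite[Theorem 5.1]{Br}. That proof uses characteristic zero only to obtain the injectivity of a Kodaira--Spencer map, and this map is bijective for a fine moduli space. As $\omega_X$ is trivial, the functor is an equivalence by \cite[Theorem 5.4]{Br}.
\end{proof}

\subsection{Cohomology of abelian surfaces}
For a prime $\ell\ne p$, let $R_\ell=\rz_\ell$ and $H^i_\ell(A)=H^i_{\text{\'et}}(A,\rz_\ell)$, with the Tate twist trivialized. For $\ell=p$, let $R_p=W(k)$ and $H^i_p(A)=H^i_{\rm cris}(A/W(k))$. We use the following standard facts (see \cite{Mum}, and \cite[\S\S2.5, 5.1]{BBM} for $\ell=p$).
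\begin{enumerate}
\item[(H1)] The $R_\ell$-module $H^1_\ell(A)$ is free of rank four, and $H^i_\ell(A)=\bigwedge^iH^1_\ell(A)$. The cup product on $H^2_\ell(A)$ is perfect and extends the intersection form of $\NS(A)$.
\item[(H2)] The module $H^1_\ell(\widehat A)$ is dual to $H^1_\ell(A)$. Up to sign, $\phi_l^*:H^1_\ell(\widehat A)\to H^1_\ell(A)$ is contraction with $l$.
\item[(H3)] An element $f$ of $\Hom(A,B)\otimes\rat$ lies in $\Hom(A,B)\otimes\rz_{(\ell)}$ if and only if $f^*H^1_\ell(B)\subset H^1_\ell(A)$.
\end{enumerate}
A quasi-isogeny is \emph{prime to $\ell$} if it induces an isomorphism on $H^1_\ell$, or equivalently on $\ell$-divisible groups.

If $l\in\NS(A)$ is divisible by $\ell$ in $H^2_\ell(A)$, then $\phi_l$ kills $A[\ell]$, so $l\in\ell\NS(A)$ by \cite[\S23, Theorem 3]{Mum}. Therefore
\begin{equation}\label{sat}
H^2_\ell(A)\cap(\NS(A)\otimes\rat_\ell)=\NS(A)\otimes\rz_\ell .
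\end{equation}
When $l^2\neq0$ we write $s_l(x)=x-\frac{x\cdot l}{\chi(l)}\,l$ for the reflection in $l$.

\begin{lemma}\label{reflection}
Let $l,l'\in\NS(A)$ have non-zero squares. Then $K(l)$ is killed by $\chi(l)$, and for every prime $\ell$
$$\phi_l^*H^2_\ell(\widehat A)=\chi(l)\,s_lH^2_\ell(A),\qquad
(\phi_{l'}^{-1}\phi_l)^*=\frac{\chi(l)}{\chi(l')}\,s_ls_{l'}\quad\text{on }H^2_\ell(A)[1/\ell].$$
\end{lemma}

\begin{proof}
Choose a basis $x_1,\dots,x_4$ of $H^1_\ell(A)$ such that $x_1x_2x_3x_4$ has trace one and $l=a\,x_1x_2+b\,x_3x_4$. Then $ab=\chi(l)$. Up to a common sign, $\phi_l^*$ sends the dual basis $x_1^*,\dots,x_4^*$ to $ax_2,\,-ax_1,\,bx_4,\,-bx_3$. So $\chi(l)\phi_l^{-1}$ is a homomorphism by (H3), which is the first claim.

The cup product gives an isomorphism $\star:H^2_\ell(\widehat A)=H^2_\ell(A)^\vee\to H^2_\ell(A)$ that does not depend on $l$. On $H^2$, the map $\phi_l^*$ sends $x_1^*x_2^*$ to $a^2x_1x_2$ and $x_3^*x_4^*$ to $b^2x_3x_4$. It equals $-ab\,\star$ on the other four basis vectors. This says that $\phi_l^*=-\chi(l)\,s_l\circ\star$, and both formulas follow.
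\end{proof}

\subsection{Quadratic forms}\label{forms}
We need two results from \cite{OM}. By the Cartan--Dieudonn\'e theorem, every isometry of a non-degenerate quadratic space in characteristic zero is a product of reflections. Next, let $N$ be an indefinite lattice of rank at least three, and let $\Omega$ denote the group of isometries with determinant one and trivial spinor norm. The strong approximation theorem \cite[104:4]{OM} says that $\Omega(N_\rat)$ is dense in $\Omega(N\otimes\ad)$.

\section{Partial duals}

Let $l$ be an ample class on an abelian surface $A$. Write $\chi(l)=rc$ with $r$ and $c$ coprime positive integers. The group scheme $K(l)$ has order $(rc)^2$ and is killed by $rc$, so $K(l)_r:=K(l)\cap A[r]$ has order $r^2$. We call $A/K(l)_r$ a \emph{partial dual} of $A$.

\begin{theorem}\label{partial}
The Fourier--Mukai partners of an abelian surface are exactly its partial duals.
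\end{theorem}

\begin{proof}
Every partner $B$ of $A$ is an abelian surface by \cite[Theorem 1.2]{HLT}, whose proof of this point also works for $p=0$. Let $\Phi:\rd(B)\to\rd(A)$ be an equivalence.

\smallskip
\noindent\emph{Step 1. After composing $\Phi$ with an autoequivalence, $v(\Phi)=(r,l,c)$ has $r>0$, $l$ ample and $\gcd(r,c)=1$.}
This is a variant of \cite[\S3]{HLT}. By \eqref{twist}, every non-zero vector has a twist with non-zero third entry. Mukai's equivalence $\sS:\rd(A)\to\rd(\widehat A)$ exchanges the first and third entries. So an autoequivalence $\sS^{-1}\circ(-\otimes L)\circ\sS$, followed by a shift, makes $r$ positive.

By \eqref{prim}, for each prime $q\mid r$ the function $h\mapsto c+l\cdot h$ is not identically zero modulo $q$. The Chinese remainder theorem gives a class $h$ with $c+l\cdot h$ prime to $r$. We add to $h$ a large multiple of $r$ times an ample class, and twist by the result.

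\smallskip
\noindent\emph{Step 2. If $v(\Phi)$ is as in Step 1, then $\widehat B\simeq A/K(l)_r$.}
Note that $\chi(l)=rc$ by \eqref{prim}. A point $(a,\alpha)$ of $A\times\widehat A$ acts on $\rd(A)$ by $\sF\mapsto t_{a*}\sF\otimes P_\alpha$. By Orlov's theorem \cite[Theorem 2.10 and Corollary 2.13]{Or}, there is an isomorphism of abelian varieties $B\times\widehat B\to A\times\widehat A$ with respect to which $\Phi$ intertwines the two actions.

Let $Z\simeq\widehat B$ be the image of $0\times\widehat B$. As $0\times\widehat B$ fixes $\sO_0$, the surface $Z$ fixes $\Phi(\sO_0)$. Taking determinants gives $r\alpha=\phi_l(a)$ for all $(a,\alpha)\in Z(k)$. This equation defines a two-dimensional subgroup of $A\times\widehat A$, which contains only one abelian surface. Hence $Z$ is the image of $(r,\phi_l):A\to A\times\widehat A$, and the kernel of this map is $K(l)_r$.

Applying Steps 1 and 2 to the partner $\widehat B$, we find that $B$ is a partial dual of $A$.

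\smallskip
\noindent\emph{Step 3. Every partial dual $A/K(l)_r$ is a partner.}
We construct a stable bundle with vector $v=(r,l,c)$, in the manner of \cite{Muk1}. The facts on commutator pairings used here are in \cite[\S23]{Mum}.

Let $L$ have class $l$. The part of $K(L^r)$ at the primes dividing $r$ has order $r^6$, and carries the non-degenerate pairing $e^{L^r}$. We have $e^{L^r}(x,y)=e^L(x,ry)$ for $x\in K(L)$. Comparing orders, we see that the orthogonal of $K(l)_r$ in this part is $A[r]$. So $K(l)_r$ is isotropic. A maximal isotropic subgroup scheme $J\supset K(l)_r$ of this part has order $r^3$ and lies in $A[r]$.

The bundle $L^r$ descends to a line bundle $L'$ on $A'=A/J$, and multiplication by $r$ factors through an isogeny $\pi:A'\to A$ of degree $r$. Pulling back to $A$ shows that $\pi^*l=r\,c_1(L')$. Hence $\chi(L')=c$.

Put $\sE=\pi_*L'$. Since $A'\times_AA'\simeq A'\times\ker\pi$, the bundle $\pi^*\sE$ has a filtration whose $r$ quotients are translates of $L'$. It follows that $v(\sE)=v$ and that $\pi^*\sE$ is Gieseker-semistable. The map $\pi$ is flat and multiplies Euler characteristics by $r$, so $\sE$ is semistable too.

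The bundles $\sE\otimes P_\alpha$ have determinants $\det\sE\otimes P_{r\alpha}$, so they sweep out a surface in $M(v)$. Proposition \ref{moduli} now gives an equivalence $\Psi:\rd(M)\to\rd(A)$ with $v(\Psi)=v$. By Step 2, $A/K(l)_r\simeq\widehat M$, and this is a partner of $A$.
\end{proof}

\section{Counting the partners of an abelian surface}

Fix an abelian surface $A$. Put $N=\NS(A)$, $N_\ell=N\otimes\rz_\ell$ and $V_\ell=H^2_\ell(A)[1/\ell]$. Let $\Lambda$ be the family of lattices $(H^2_\ell(A))_\ell$.

We let an isometry of $N\otimes\rat_\ell$ act $R_\ell$-linearly on $V_\ell$, as the identity on the orthogonal complement of $N$. In this way $\Og(N\otimes\ad)$ acts on families of lattices. The \emph{discriminant kernel} $U_0=\prod_\ell U_{0,\ell}$ is the open subgroup defined by the conditions $(\gamma_\ell-1)N_\ell^\vee\subset N_\ell$. The orthogonal projection of $H^2_\ell(A)$ to the span of $N$ lies in $N_\ell^\vee\otimes R_\ell$. Hence $U_0$ fixes $\Lambda$.

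\subsection{Markings}
A \emph{marking} of an abelian surface $B$ is a quasi-isogeny $f:A\to B$ whose degree is the square of a rational number $m>0$. The map $\bar f:=m^{-1}f^*$ is an isometry $H^2_\ell(B)[1/\ell]\to V_\ell$. It identifies $\NS(B)_\rat$ with $N_\rat$ and preserves ample cones. We set
$$\Lambda_\ell(B,f):=\bar f\,H^2_\ell(B),\qquad \Lambda(B,f):=(\Lambda_\ell(B,f))_\ell .$$
If $\alpha$ is a marking of $A$ itself, then $\Lambda(B,f\alpha)=\bar\alpha\,\Lambda(B,f)$.

\begin{lemma}\label{torelli}
If $\Lambda(B,f)=\Lambda(B',f')$, then $f'f^{-1}$ is a rational multiple of an isomorphism $B\to B'$.
\end{lemma}

\begin{proof}
Put $g=f'f^{-1}$. Let $\ell^{a_1},\dots,\ell^{a_4}$ be the elementary divisors of $g^*H^1_\ell(B')$ relative to $H^1_\ell(B)$. By hypothesis $g^*H^2_\ell(B')$ is a scalar multiple of $H^2_\ell(B)$, so the six sums $a_i+a_j$ with $i<j$ are equal. Hence the $a_i$ have a common value $a(\ell)$, which is zero for almost all $\ell$. By (H3), $g/\prod_\ell\ell^{a(\ell)}$ is an isomorphism.
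\end{proof}

\begin{lemma}\label{rational}
Every $\sigma\in\SO(N_\rat)$ acts on all the spaces $V_\ell$ as $\pm\bar\alpha$, for some marking $\alpha$ of $A$.
\end{lemma}

\begin{proof}
Write $\sigma$ as a product of an even number of reflections, and apply Lemma \ref{reflection} to consecutive pairs.
\end{proof}

\begin{lemma}\label{step}
Let $(B,f)$ be a marked surface, $l$ an ample class on $B$, and $\Sigma$ a set of primes. Let $r$ be the $\Sigma$-part of $\chi(l)$, and let $\pi:B\to B'=B/K(l)_r$ be the quotient map. Then
$$\Lambda_\ell(B',\pi f)=\begin{cases}s_{\bar f(l)}\,\Lambda_\ell(B,f)&\text{if }\ell\in\Sigma,\\ \Lambda_\ell(B,f)&\text{if }\ell\notin\Sigma.\end{cases}$$
\end{lemma}

\begin{proof}
The degree of $\pi$ is $r^2$, so $\pi$ is prime to every $\ell\notin\Sigma$. For $\ell\in\Sigma$, the isogeny $B'\to\widehat B$ induced by $\phi_l$ is prime to $\ell$, and $\chi(l)/r$ is an $\ell$-adic unit. Lemma \ref{reflection} then gives $r^{-1}\pi^*H^2_\ell(B')=s_lH^2_\ell(B)$.
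\end{proof}

\begin{prop}\label{action}
For each $\gamma\in\Og(N\otimes\ad)$ there is a marked surface $(A_\gamma,f)$ with $\Lambda(A_\gamma,f)=\gamma\Lambda$. The isomorphism class of $A_\gamma$ depends only on the double coset $\SO(N_\rat)\gamma U_0$. Moreover, $\FM(A)$ consists exactly of the surfaces $A_\gamma$.
\end{prop}

\begin{proof}
We have $\gamma_\ell\in U_{0,\ell}$ for almost all $\ell$. At each remaining prime, write $\gamma_\ell$ as a product of reflections in vectors of $N\otimes\rat_\ell$. The rational ample classes are dense in $N\otimes\rat_\ell$, as one sees by adding $\ell^j$ times an ample class for $j\gg0$. Since $U_{0,\ell}$ is open, we may replace the vectors by rational ample classes without changing $\gamma_\ell H^2_\ell(A)$.

Now apply Lemma \ref{step} with $\Sigma=\{\ell\}$, once for each reflection. This produces $(A_\gamma,f)$ by a finite sequence of partial duals. So $A_\gamma$ is a partner of $A$ by Theorem \ref{partial}. Conversely, every partner is a partial dual, and hence is some $A_\gamma$ by Lemma \ref{step}. The dependence on the double coset follows from Lemmas \ref{torelli} and \ref{rational}.
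\end{proof}

\subsection{The counting formula}
Let $T_A$ be the group of the isometries $\bar z$, with $z$ a marking of $A$, that restrict to the identity on $N$. It plays the role of the group of Hodge isometries of the rational transcendental lattice. It commutes with $\Og(N\otimes\ad)$, so
\begin{equation}\label{UA}
U_A:=\{\gamma\in\Og(N\otimes\ad)\mid\gamma\Lambda=\tau\Lambda\text{ for some }\tau\in T_A\}
\end{equation}
is a group containing $U_0$. Intersecting both sides of $\gamma\Lambda=\tau\Lambda$ with $N\otimes\rat_\ell$ and using \eqref{sat}, we get $U_A\subset\Og(N\otimes\widehat\rz)$. Thus $U_A$ is determined by its image in the finite orthogonal group of $N^\vee/N$.

\begin{proof}[Proof of Theorem \ref{main4}]
By Proposition \ref{action}, we have to show that $A_\gamma\simeq A_{\gamma'}$ if and only if $\gamma'\in\SO(N_\rat)\gamma U_A$.

Suppose that $\gamma'=\sigma\gamma\kappa$, with $\sigma\in\SO(N_\rat)$ and $\kappa\Lambda=\tau\Lambda$ for some $\tau\in T_A$. By Lemma \ref{rational}, $\gamma'\Lambda=\sigma\tau\gamma\Lambda=\bar\alpha\gamma\Lambda$ for a marking $\alpha$ of $A$. Lemma \ref{torelli} gives $A_\gamma\simeq A_{\gamma'}$.

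Conversely, if $A_\gamma\simeq A_{\gamma'}$, then the two markings differ by a marking $\alpha$ of $A$. Hence $\gamma'\Lambda=\bar\alpha\gamma\Lambda$. We claim that there is a sign $\epsilon$ such that the restriction $\sigma$ of $\epsilon\bar\alpha$ to $N_\rat$ has determinant one. This is clear if the rank $\rho$ of $N$ is odd. Let $\rho$ be even. The functions $\delta(\beta)=\det(\beta^*|N_\rat)$ and $\deg\beta$ are polynomials on $\End(A)\otimes\rat$, and $\delta^2=\deg^\rho$. Evaluating at $\beta=1$ gives $\delta=\deg^{\rho/2}$, so $\epsilon=1$ works.

By Lemma \ref{rational}, $\tau:=\sigma^{-1}\epsilon\bar\alpha$ equals $\pm\bar z$ for a marking $z$ of $A$. It is the identity on $N$, and $\bar z$ preserves the ample cone, so $\tau=\bar z\in T_A$. Finally $\gamma'\Lambda=\sigma\gamma\tau\Lambda$, which means that $(\sigma\gamma)^{-1}\gamma'\in U_A$.
\end{proof}

\begin{rmk}
Grouping the double cosets according to the lattice $\gamma N$ gives
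$$|\FM(A)|=\sum_{N'}\big|\SO(N')\backslash\Og(N\otimes\widehat\rz)/U_A\big|,$$
where $N'=\gamma N$ runs through the proper classes in the genus of $N$, and $\SO(N')$ acts through conjugation by $\gamma$. For example, suppose that $\End(A)=\rz$ and $N=\rz l$. Then $T_A$ is trivial, and $s_l$ preserves $H^2_\ell(A)$ exactly when $\ell\nmid\chi(l)$. So $A$ has $2^{\nu(\chi(l))}$ partners, which agrees with Orlov's count in characteristic zero \cite[\S4]{Or}.
\end{rmk}

\section{FM partners of non-simple abelian surfaces}

\begin{set}\label{sett}
We keep the notation of Theorem \ref{main2}. Let $e_1,e_2\in N$ be the classes of $E$ and $F$, and let $\Pi\subset N_\rat$ be the plane that they span. We write $s$ for the reflection in $e_1+e_2$, so that $s(e_1)=-e_2$. For a non-zero scalar $a$, let $t_a$ be the isometry that sends $e_1$ to $a^{-1}e_1$ and $e_2$ to $ae_2$, and is the identity on $\Pi^\perp$. The orthogonal group of $\Pi\otimes\rat_\ell$ consists of the elements $t_a$ and $t_as$, and $st_as=t_a^{-1}$.
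\end{set}

Given $(u,d)$, choose a positive integer $a$ representing $u$. Define $\beta(u,d)\in\Og(N\otimes\ad)$ by
$$\beta(u,d)_\ell=\begin{cases}1&\text{if }\ell\nmid n,\\ t_a^{-1}&\text{if }\ell\mid n/d,\\ s\,t_a^{-1}&\text{if }\ell\mid d.\end{cases}$$
Let $\pi_u:E\times F\to A_u$ be the quotient map. Then $g_u:=\pi_u\pi_1^{-1}$ is a marking of $A_u$ of degree one. Its composition with $A_u\to A_{u,d}$ is a marking $f_{u,d}$ of $A_{u,d}$.

\begin{lemma}\label{explicit}
We have $\Lambda(A_{u,d},f_{u,d})=\beta(u,d)\Lambda$.
\end{lemma}

\begin{proof}
Let $\alpha_a$ be the quasi-isogeny of $A$ that equals $a$ on $E$ and $1$ on $F$. It has degree $a^2$. On the three K\"unneth summands of $H^2_\ell(E\times F)$ it acts by $a^2$, $a$ and $1$. Hence $\bar\alpha_a=t_a$.

If $\ell\nmid n$, then $g_u$ is prime to $\ell$. If $\ell\mid n$, then $a\times1$ is an automorphism of the $\ell$-divisible group of $E\times F$, and it carries the $\ell$-part of $\Gamma_1$ onto that of $\Gamma_u$. So $g_u\alpha_a$ is prime to $\ell$, and $\Lambda_\ell(A_u,g_u)=t_a^{-1}H^2_\ell(A)$. This proves the case $d=1$.

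The class $\pi_u^*\theta_u$ is $n$ times the product polarization for every $u$, so $\bar g_u(\theta_u)=e_1+e_2$. Since $\chi(\theta_u)=n$, the general case follows from Lemma \ref{step}.
\end{proof}

\begin{lemma}\label{cosets}
Every double coset in $\SO(N_\rat)\backslash\Og(N\otimes\ad)/U_0$ contains some $\beta(u,d)$.
\end{lemma}

\begin{proof}
\emph{Step 1. The double coset of $\gamma$ contains an element $\beta$ of $\Og(\Pi\otimes\ad)$.}
This is trivial if $N$ has rank two. Otherwise, note that $s$ has determinant $-1$, while $t_a$ has determinant one and spinor norm $a$. So we can choose $\beta_\ell\in\Og(\Pi\otimes\rat_\ell)$ with the same determinant and spinor norm as $\gamma_\ell$.

For almost all $\ell$ the lattice $N_\ell$ is unimodular and $\gamma_\ell$ and $s$ preserve it, so their spinor norms are units. For these $\ell$ we take $\beta_\ell=t_a$ or $t_as$ with $a$ a unit. Then $\beta$ is adelic and $\gamma\beta^{-1}\in\Omega(N\otimes\ad)$. The group $\beta U_0\beta^{-1}$ is open, so strong approximation (\S\ref{forms}) gives $\gamma\beta^{-1}\in\Omega(N_\rat)\,\beta U_0\beta^{-1}$. That is, $\gamma\in\Omega(N_\rat)\beta U_0$.

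\smallskip
\noindent\emph{Step 2. Reduction modulo $n$.}
Write $\beta_\ell=t_{a_\ell}s^{\epsilon_\ell}$ with $\epsilon_\ell\in\{0,1\}$. After multiplying on the left by $t_c$ for a suitable $c\in\rat^\times$, all the $a_\ell$ are units. So $\beta_\ell=s^{\epsilon_\ell}t_{b_\ell}^{-1}$ with $b_\ell\in\rz_\ell^\times$. For $x\in N_\ell^\vee$ we have
$$t_b(x)-x=\frac{b^{-1}-1}{n}(x\cdot e_2)\,e_1+\frac{b-1}{n}(x\cdot e_1)\,e_2,\qquad
s(x)-x=-\frac{x\cdot(e_1+e_2)}{n}\,(e_1+e_2).$$
Hence $t_b\in U_{0,\ell}$ for every unit $b\equiv1\pmod{n\rz_\ell}$, and $s\in U_{0,\ell}$ if $\ell\nmid n$. Choose $u$ congruent to $b_\ell$ modulo $n\rz_\ell$ for all $\ell\mid n$. Let $d$ be the part of $n$ at the primes with $\epsilon_\ell=1$. Then $\beta U_0=\beta(u,d)U_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{action} and Lemmas \ref{explicit} and \ref{cosets}, the partners of $A$ are the surfaces $A_{u,d}$. The automorphism $(-1)\times1$ of $E\times F$ induces an isomorphism $A_{u,d}\simeq A_{-u,d}$. This gives the bound.

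For sharpness, take non-isogenous elliptic curves $E$ and $F$, ordinary if $p>0$, all of whose endomorphisms of degree at most $n^2$ are integers. Such curves exist: the last two conditions exclude finitely many $j$-invariants, and there are infinitely many isogeny classes over $k$. Embed the constant group $\Gamma=\rz/n\rz$ in both curves and put $A=(E\times F)/\Gamma_1$. The isogeny $A\to A/E\times A/F$ has kernel $\Gamma$, so it is a cyclic \'etale cover of degree $n$.

Let $\iota:A_{u,d}\to A_{u',d'}$ be an isomorphism of abelian surfaces. We show that $d=d'$ and $u=\pm u'$. In $A_u$ we have $K(\theta_u)\cap E=F\cap E=\Gamma$. So $E$ maps onto its image in $A_{u,d}$ by the quotient map $q_d:E\to E/\Gamma[d]$.

As $E$ and $F$ are not isogenous, $\iota$ restricts to an isomorphism $E/\Gamma[d]\to E/\Gamma[d']$. The endomorphism $\widehat{q_{d'}}\,\iota\,q_d$ of $E$ has degree $dd'\le n^2$, so it is an integer. Thus $\iota q_d$ is a rational multiple of $q_{d'}$. Both maps have cyclic \'etale kernels, so neither is divisible by an integer greater than one. Therefore $\iota q_d=\pm q_{d'}$ and $d=d'$. The same argument applies to $F$.

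After changing the signs of $\iota$ and $u'$ if necessary, we get $\iota f_{u,d}=f_{u',d}$. Hence these two markings define the same lattices. By Lemma \ref{step}, so do $g_u$ and $g_{u'}$. Lemma \ref{torelli} shows that $\pi_{u'}\pi_u^{-1}$, which has degree one, is an isomorphism. So $\Gamma_u=\Gamma_{u'}$ and $u=u'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
Let $n\le4$. Since $\FM(A)=\FM(\widehat A)$, we may assume by duality that the isogeny goes from a product to $A$. The images of the two factors have an intersection number $n'\le4$. Then $(\rz/n'\rz)^\times=\{\pm1\}$, and $n'$ has at most one prime factor. So the list of Theorem \ref{main2} reduces to $A_{1,1}=A$ and $A_{1,n'}=\widehat A$.

If $n\ge5$, then $b(n)\ge4$, and the last part of Theorem \ref{main2} gives a counterexample.
\end{proof}

\begin{cor}\label{anyfield}
Let $k$ be an arbitrary field, and let $A$ be an abelian surface over $k$ containing elliptic curves $E$ and $F$ over $k$ with $E\cdot F=n>0$. Every abelian surface $B$ over $k$ that is derived equivalent to $A$ is isomorphic over $k$ to some $A_{u,d}$. In particular $B\simeq A$ or $B\simeq\widehat A$ if $n\le4$.
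\end{cor}

\begin{proof}
Let $N\subset\NS(A_{\bar k})$ be the lattice of classes of line bundles on $A$, and use the cohomology of $A_{\bar k}$. Orlov's theorem holds over any field, and $\Phi(\sO_0)$ and $\Phi(\sO_B)$ are defined over $k$. So Steps 1 and 2 of the proof of Theorem \ref{partial} show that $B$ is a partial dual of $A$ over $k$. By Lemma \ref{step}, $B$ has a marking over $k$ with lattices $\gamma\Lambda$, where $\gamma\in\Og(N\otimes\ad)$.

Lemma \ref{cosets} only uses that $N$ is a non-degenerate lattice containing $e_1$ and $e_2$. The markings in Lemmas \ref{rational} and \ref{explicit} are defined over $k$. So Lemma \ref{torelli} gives a quasi-isogeny $B\to A_{u,d}$ over $k$ that becomes an isomorphism over $\bar k$. It is therefore an isomorphism.
\end{proof}

\section{FM partners of canonical covers}

\subsection{The Bombieri--Mumford list}\label{list}
By \cite{BM2,BM3}, a hyperelliptic or quasi-hyperelliptic surface is a quotient $S=(E\times C)/G$. Here $E$ is an elliptic curve, and $C$ is an elliptic curve or a cuspidal cubic respectively. The finite subgroup scheme $G\subset E$ acts on $E$ by translations and acts faithfully on $C$.

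The bundle $\omega_S$ is associated with the character of $G$ on $H^0(C,\omega_C)$, and has the same order $m$ as this character. The canonical cover is the $\mu_m$-torsor over $S$ defined by $\omega_S$. It is therefore
$$X=(E\times C)/G',$$
where $G'$ is the kernel of the character. The classification, for which we refer to \cite{BM2,BM3} and to the corrected lists in \cite{Ma}, allows only the following pairs $(|G|,m)$.
$$\begin{array}{ll|l}
\text{hyperelliptic} & p\ne2,3 & (2,2),\ (4,2),\ (3,3),\ (9,3),\ (4,4),\ (8,4),\ (6,6)\\
 & p=3 & (2,2),\ (4,2),\ (3,1),\ (4,4),\ (8,4),\ (6,2)\\
 & p=2 & (2,1),\ (4,1),\ (3,3),\ (9,3),\ (6,3)\\ \hline
\text{quasi-hyperelliptic} & p=3 & (3,3),\ (6,6),\ (9,3),\ (3,1),\ (6,2)\\
 & p=2 & (2,2),\ (6,6),\ (4,2),\ (4,4),\ (8,4),\ (2,1),\ (6,3),\ (4,1)
\end{array}$$
All that we need from this table is the inequality $|G'|=|G|/m\le4$.

If $C$ is smooth and $G'$ acts on it by translations, then $X$ is an abelian surface and $E\times C\to X$ is an isogeny of degree at most four. Otherwise $X$ is either singular, or a hyperelliptic or quasi-hyperelliptic surface with trivial canonical bundle. In the latter case the projections to $E/G'$ and $C/G'$ have general fibers $C$ and $E$, with intersection number $|G'|$. So we are in the following situation.

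\begin{set}\label{sett2}
The surface $X$ is smooth and projective of Picard number two, with $\omega_X\simeq\sO_X$, $\chi(\sO_X)=0$ and $\dim\Pic(X)=1$. It has two fibrations over smooth curves whose general fibers $F_1$ and $F_2$ are integral and satisfy $1\le n:=F_1\cdot F_2\le4$. We let $\lambda_i$ be the positive generator of $F_i\cdot\Num(X)$. It divides $n$.
\end{set}

\subsection{Covers that are not abelian}
We assume Setting \ref{sett2}. For $l\in\Num(X)$ and $d_i=l\cdot F_i$, we have
\begin{equation}\label{coords}
l=(d_2F_1+d_1F_2)/n,\qquad l^2=2d_1d_2/n .
\end{equation}
We write $\ext^1(\sF)$ for $\dim\Ext^1(\sF,\sF)$.

\begin{lemma}\label{sheaf}
An object $\sP\in\rd(X)$ with $\ext^1(\sP)=2$ is a shift of a sheaf, and this sheaf is either torsion or torsion-free.
\end{lemma}

\begin{proof}
We first show that $\ext^1(\sF)\ge2$ for every non-zero sheaf $\sF$. The number $\ext^1(\sF)=2\dim\End(\sF)+\langle v(\sF),v(\sF)\rangle$ is even. If $\sF$ is torsion, then $c_1(\sF)$ is effective or zero, so $c_1(\sF)^2\ge0$ by \eqref{coords}, and the claim follows. Let $\sF$ have rank $r>0$. As $P$ moves in the elliptic curve $\Pic^0(X)_{\rm red}$, the determinant $\det\sF\otimes P^r$ of $\sF\otimes P$ is not constant. So $\sF$ has a non-trivial formal deformation, and $\ext^1(\sF)\ne0$.

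Now consider the spectral sequence
$$E_2^{i,j}=\bigoplus_q\Ext^i\big(\mathcal H^q(\sP),\mathcal H^{q+j}(\sP)\big)\Longrightarrow\Ext^{i+j}(\sP,\sP).$$
It is concentrated in $0\le i\le2$, so $E_2^{1,0}$ survives. Hence $\sP$ has only one cohomology sheaf.

Let $\mathcal T$ be the torsion part of this sheaf and $\mathcal Q$ the quotient. Then $\Hom(\mathcal T,\mathcal Q)=0$, and dually $\Ext^2(\mathcal Q,\mathcal T)=0$. The spectral sequence of this two-step filtration gives Mukai's inequality $\ext^1(\mathcal T)+\ext^1(\mathcal Q)\le2$ (\emph{cf}. \cite[\S2]{Muk2}). So one of $\mathcal T$ and $\mathcal Q$ vanishes.
\end{proof}

The next lemma allows wild fibers and quasi-elliptic fibrations.

\begin{lemma}\label{relative}
Let $F$ be $F_1$ or $F_2$. There is an autoequivalence $T$ of $\rd(X)$ with the following properties.
\begin{enumerate}
\item[(i)] If a Mukai vector has rank $r$ and fiber degree $d=l\cdot F$, then its image under $T^{\pm1}$ has rank $r\mp d$.
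\item[(ii)] The functor $T^{\pm1}$ sends $(0,aF,c)$ to $(0,(a\mp c)F,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g:X\to Z$ be the fibration, and let $X^\circ$ be the open union of its integral fibers. These have arithmetic genus one by adjunction. The ideal $\sI$ of the diagonal in $X^\circ\times_ZX^\circ$ is flat over $X^\circ$. Its fiber $\sI_x$ is the ideal of $x$ in the fiber of $g$ through $x$, which is a stable sheaf on $X$ with vector $v=(0,F,-1)$. So $\sI$ defines a morphism $X^\circ\to M(v)$.

On the dense open set where $g$ is smooth, this morphism is injective on points and on tangent vectors. Indeed, the Fitting support of $\sI_x$ recovers $g(x)$, also to first order, and the Abel map embeds the smooth locus of each integral fiber in its Picard scheme. By Proposition \ref{moduli}, $X^\circ$ maps birationally to a smooth component $M$ of $M(v)$ that is derived equivalent to $X$. Both $M$ and $X$ have trivial canonical bundle, so the map extends to an isomorphism $X\simeq M$.

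We obtain an autoequivalence $\Psi$ of $\rd(X)$. After twisting by a line bundle on the source, its kernel restricts to $\sI$ on $X^\circ\times X$. Thus $\Psi$ sends $(0,0,1)$ to $(0,F,-1)$. For an integral fiber $F$ there is a triangle
$$\Psi(\sO_F)\longrightarrow{\bf R}\Gamma(F,\sO_F)\otimes\sO_F\longrightarrow\sO_F .$$
As $\chi(\sO_F)=0$, the functor $\Psi$ sends $(0,F,0)$ to $-(0,F,0)$. So $T=\Psi[1]$ satisfies (ii). Property (i) follows because $T$ is an isometry and the rank of a vector $w$ is $-\langle w,(0,0,1)\rangle$.
\end{proof}

\begin{prop}\label{nonabelian}
In Setting \ref{sett2} we have $\FM(X)=\{X\}$.
\end{prop}

\begin{proof}
Let $\Phi:\rd(Y)\to\rd(X)$ be an equivalence with $v(\Phi)=(r,l,c)$. We are free to compose $\Phi$ with autoequivalences. By Lemma \ref{sheaf}, each $\sP_y:=\Phi(\sO_y)$ is a shift of a simple sheaf.

\smallskip
\noindent\emph{Step 1. We can arrange that $r=0$.}
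Suppose not, and choose $\Phi$ with $r>0$ minimal. Put $d_i=l\cdot F_i$. By \eqref{twist}, we can replace either $d_i$ by any integer $d\equiv d_i\pmod{\lambda_ir}$. No such $d$ satisfies $0<|d|<2r$, since Lemma \ref{relative}(i) would then lower $|r|$.

On the other hand, some such $d$ satisfies $|d|\le\lambda_ir/2\le2r$. If $d=0$, then $\lambda_ir$ is another choice for $d$, so $\lambda_i\ge2$. Otherwise $|d|=2r$ and $\lambda_i=4$. In particular $n\in\{2,3,4\}$. Let $q$ be the prime dividing $n$. In all cases
$$n\mid q^2,\qquad q\mid\lambda_i,\qquad qr\mid d_i\qquad(i=1,2).$$
By \eqref{coords}, $r$ divides $l\cdot h$ for all $h\in\Num(X)$. It also divides $c=d_1d_2/(nr)$. So $r=1$ by \eqref{prim}.

Each $\sP_y$ is then an even shift of a torsion-free sheaf of rank one. Its Mukai vector is isotropic, so this sheaf is a line bundle $L_y$. The determinant of the kernel of $\Phi$ defines a morphism $Y\to\Pic(X)$, $y\mapsto L_y$. It is injective on points, because $\Hom^*(\sP_y,\sP_{y'})=0$ for $y\ne y'$. This contradicts $\dim\Pic(X)=1$.

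\smallskip
\noindent\emph{Step 2. We can arrange that $l=0$ as well.}
Now $l^2=0$, so $l$ is a rational multiple of $F=F_i$ for some $i$. Put $\lambda=\lambda_i$. The support of $\sP_y$ is connected, so it lies in one fiber of the corresponding fibration. Every $x\in X$ belongs to the support of some $\sP_y$, since $\Phi^{-1}(\sO_x)\ne0$. Taking $x$ on an integral fiber shows that $l=aF$ with $a\in\rz$. By \eqref{prim}, $\gcd(a\lambda,c)=1$.

Suppose that $a\ne0$. Twisting changes $c$ by any multiple of $a\lambda$, so we may assume that $|c|\le\lambda|a|/2$. The equality $|c|=2|a|$ would force $\lambda=4$ and contradict coprimality. If $c=0$, then $\lambda|a|=1$, and we twist to get $c=1$. Thus $0<|c|<2|a|$, and Lemma \ref{relative}(ii) lowers $|a|$. By induction we reach $a=0$.

\smallskip
\noindent\emph{Step 3.}
Now $v(\Phi)=\pm(0,0,1)$, so each $\sP_y$ is a shift of the structure sheaf of a point. By \cite[Corollary 6.14]{Huy}, applied to $\Phi$ and its inverse, $Y$ is birational to $X$. Both surfaces have trivial canonical bundle, so they are isomorphic.
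\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We go through the cases of \S\ref{list}. If $X$ is abelian, we apply Corollary \ref{main3}. If $X$ is smooth and not abelian, we apply Proposition \ref{nonabelian}. If $X$ has a singular point $x$, then $\bigoplus_i\Ext^i(\sO_x,\sO_x)$ is infinite-dimensional, so no smooth projective variety is derived equivalent to $X$.
\end{proof}

\end{document}
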